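\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbb{I}}

\begin{document}

\title{\textbf{Transience of Queuing Networks with Mobile Servers
via Gambler's Ruin}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Baccelli, Rybko, Shlosman and
Vladimirov that large finite FIFO networks with moving servers are transient,
however small the inflow rate. One argument covers all connected graphs and
all their finite mean-field versions, with the original threshold. It also
shows that, from any initial state, all queues almost surely grow linearly.
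The proof splits each queue length into interlaced walks and applies the
gambler's ruin formula to them.
\end{abstract}

\noindent MSC: 60K25, 60J27, 60G50.

\section{Introduction}

This paper deals with the networks with mobile servers of \cite{BRS,BRSV}.
Each vertex of a graph $G$ carries one FIFO server, which works at rate $1$
and receives customers from the outside at rate $\lambda$. Each customer has
a destination in $G$. After a service, it exits if it is within distance $1$
of this destination, and otherwise moves one edge closer and queues again.
Meanwhile, neighboring servers trade places at rate $\beta$ and take their
queues along. The model describes multihop routing between moving wireless
devices. Its characteristic effect is that a waiting customer may be carried
far from where it wants to go.

Three kinds of networks appear below:
\begin{enumerate}
\item networks on finite connected graphs $G$, such as cycles and tori;
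\item their mean-field versions $G^{N}$, with $N$ servers over each vertex;
\item the limit $N\to\infty$ of the mean-field network on $\mathbb{Z}$.
\end{enumerate}

The main theorem of Baccelli, Rybko, Shlosman and Vladimirov \cite{BRSV}
concerns the first two kinds. If $G$ has $K$ vertices and maximal degree $g$,
then the network is transient as soon as $K>(g+1)/\lambda$, whatever $\beta>0$
and $N$ are. Their proof uses a family of submartingales. It is written out
for cycles, adapted to tori and regular graphs, and omitted for general
graphs. We know of no other proof.

We prove the general statement directly. Suppose that every queue holds at
least $m$ customers, and look at the $m$-th arrival or service from now. If it
is a service, the customer concerned is already in line, so its destination is
fixed, while the servers still have time to mix. Hence, at that single event,
any given queue is more likely to grow than to shrink. It follows that the
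increments of a queue, read at every $m$-th event, dominate a simple random
walk with positive drift. Each queue is a sum of $m$ such walks, and with
probability at least $1/2$ none of the walks ever falls far. This keeps all
queues long forever.

The argument gives more than transience. Almost surely every queue grows at
speed at least $\lambda-(g+1)/K$, and on regular graphs this is the exact
speed.

In contrast, the limiting network has stationary states for small $\lambda$,
and this contrast is the metastability found in \cite{BRSV}. To complete the
picture, we count these states on $\mathbb{Z}$ in Section \ref{S:mf}. The proof
of transience does not depend on that section.

\section{Finite networks}

We first describe the dynamics, for all graphs and all $N$ at once. We then
record a comparison with the simple random walk and prove transience. Cyclic,
toric and regular graphs come last, as special cases.

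\subsection{Dynamics}

Let $G=(V,E)$ be a connected graph with $K\geq2$ vertices and maximal degree
$g$. Let $N\geq1$ and $\lambda,\beta>0$. The graph $G^{N}$ has the $n=KN$
\emph{sites} $(v,l)\in V\times\{1,\dots,N\}$, and $(v,l)$ is adjacent to
$(v',l')$ when $vv'\in E$. It is connected, and $G^{1}=G$.

The servers are labelled $1,\dots,n$. A state consists of a \emph{placement},
that is, a bijection from servers to sites, and of a finite queue for each
server, which lists the destinations $d\in V$ of its customers. Let $\pi(t)$ be
the placement and $L_{j}(t)$ the queue length of server $j$ at time $t$. The
process is driven by independent Poisson clocks of three types.

\begin{itemize}
\item Each edge of $G^{N}$ has a \emph{swap clock} of rate $\beta/N$. At a ring,
the servers at its two ends exchange sites and keep their queues.

\item Each server has an \emph{arrival clock} of rate $\lambda$. At a ring, a
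new customer joins the end of its queue. The law of the destination is
arbitrary and may depend on the site of the server.

\item Each server has a \emph{service clock} of rate $1$. At a ring, the first
customer of its queue, if there is one, is removed. Let $d$ be its destination
and $(v,l)$ the site of the server. If $\mathrm{dist}(v,d)\leq1$, the customer
exits. Otherwise it joins the end of the queue at $(v',l')$, where $v'$ is
uniform among the neighbors of $v$ closer to $d$, and $l'$ is uniform.
\end{itemize}

In \cite{BRSV} the arrival and service clocks belong to the sites. Since their
rates are the same at all sites, this gives the same process.

Let $\tau_{1}<\tau_{2}<\cdots$ be the rings of the $2n$ arrival and service
clocks, and let $\tau_{0}=0$. We call $\tau_{k}$ the $k$-th \emph{step}, and
the name of the clock that rings is the \emph{mark} of the step. Swaps are not
steps. Put
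\[
q=\frac{1}{n(1+\lambda)}.
\]
The steps form a Poisson process of rate $1/q$. The marks are i.i.d., each
service clock having probability $q$ and each arrival clock probability
$\lambda q$. For a given initial state,
\begin{equation}
\text{the marks, the times }(\tau_{k})\text{ and the process }\pi(\cdot)
\text{ are independent.} \label{indep}
\end{equation}
The states $X_{k}$ just after the steps form a Markov chain, with natural
filtration $(\mathcal{F}_{k})$. We write $\ell_{j}(k)=L_{j}(\tau_{k})$. A step
changes each $\ell_{j}$ by at most $1$.

\subsection{Random walks}

The following comparison is standard.

\begin{lemma}
\label{L:walk} Let $p,q>0$ and $p+q\leq1$. Let $\zeta_{1},\zeta_{2},\dots$ take
values in $\{-1,0,1\}$. Suppose that, given the preceding terms, each
$\zeta_{k}$ equals $1$ with probability at least $p$ and equals $-1$ with
probability at most $q$. Then $S_{k}=\zeta_{1}+\dots+\zeta_{k}$ satisfies, for
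every integer $a\geq1$,
\[
\Prob(S_{k}\leq-a\text{ for some }k)\leq(q/p)^{a},
\qquad
\liminf_{k\to\infty}S_{k}/k\geq p-q\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $p_{k}\geq p$ and $q_{k}\leq q$ be the two conditional probabilities. With
independent uniform variables $U_{k}$ on $[0,1]$, the sequence can be realized
recursively as
\[
\zeta_{k}=\Ind_{\{U_{k}>1-p_{k}\}}-\Ind_{\{U_{k}<q_{k}\}}
\geq\Ind_{\{U_{k}>1-p\}}-\Ind_{\{U_{k}<q\}}.
\]
The variables on the right are i.i.d. For their sums, the two claims are the
gambler's ruin formula and the strong law of large numbers.
\end{proof}

\subsection{Transience}

\begin{theorem}
\label{T:main} Let $K>(g+1)/\lambda$. For all $\beta>0$, all $N\geq1$ and every
initial state, almost surely
\[
\liminf_{t\to\infty}\frac{L_{j}(t)}{t}\geq\lambda-\frac{g+1}{K}>0,
\qquad j=1,\dots,n.
\]
In particular, the network is transient.
\end{theorem}

We first estimate the law of one increment, $m$ steps ahead, and then apply
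Lemma \ref{L:walk} along the residue classes modulo $m$. Put
$\kappa=1-(g+1)/K\geq0$, so that the hypothesis reads $\lambda+\kappa>1$.

\begin{lemma}
\label{L:step} For every $\varepsilon\in(0,1)$ there is an integer $m\geq1$
with the following property. If all queues initially have length at least $m$,
then for each $j$ the increment $\ell_{j}(m)-\ell_{j}(m-1)$ equals $-1$ with
probability $q$, and equals $1$ with probability at least
\[
p=q\bigl(\lambda+(1-\varepsilon)\kappa\bigr).
\]
\end{lemma}

\begin{proof}
The process $\pi(\cdot)$ is a finite continuous-time Markov chain with
symmetric rates. It is irreducible, because the transpositions along the edges
of a connected graph generate all permutations. So its law converges to the
uniform one. The times $\tau_{m}$ are independent of $\pi(\cdot)$ and tend to
infinity. We can therefore choose $m$ such that, for all placements $\sigma$
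and $\pi(0)$,
\begin{equation}
\Prob\bigl(\pi(\tau_{m})=\sigma\bigr)\geq\frac{1-\varepsilon}{n!}. \label{mix}
\end{equation}

Condition on the first $m$ marks. By (\ref{indep}), this does not affect
(\ref{mix}). Suppose that the $m$-th mark is a service at server $i$, and that
it is the $s$-th such mark. Since $s\leq m$ and the discipline is FIFO, the
customer served is the $s$-th customer of the initial queue of $i$. Its
destination $d$ is thus fixed by the conditioning.

Let $j\neq i$, and suppose for a moment that the placement is uniform. At most
$(g+1)N$ of the $KN$ sites lie over vertices within distance $1$ of $d$, so the
customer stays in the network with probability at least $\kappa$. Its next site
differs from the site of $i$, and is chosen without regard to the positions of
the other servers. Given these two sites, the occupant of the next site is
uniform among the $n-1$ servers other than $i$. So the customer joins $j$ with
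probability at least $\kappa/(n-1)$. By (\ref{mix}), for the actual placement
this probability is at least $(1-\varepsilon)\kappa/(n-1)$.

Now remove the conditioning. Queue $j$ shrinks at step $m$ exactly when the
mark is a service at $j$, which has probability $q$. It grows through an
exogenous arrival with probability $\lambda q$, and through a service at each
of the $n-1$ other servers with probability at least
$q(1-\varepsilon)\kappa/(n-1)$. These contributions add up to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\varepsilon$ so small that $p>q$, and take $m$ from Lemma \ref{L:step}.
Call $k\geq0$ \emph{good} if $\ell_{i}(k)\geq m$ for all $i$, and set
\[
\xi_{j}(k)=
\begin{cases}
\ell_{j}(k+m)-\ell_{j}(k+m-1) & \text{if }k\text{ is good},\\
1 & \text{otherwise}.
\end{cases}
\]
This variable is $\mathcal{F}_{k+m}$-measurable. By Lemma \ref{L:step} and the
Markov property, given $\mathcal{F}_{k}$ it equals $1$ with probability at
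least $p$ and $-1$ with probability at most $q$. Hence Lemma \ref{L:walk}
applies to each of the $nm$ sequences
\[
\xi_{j}(r),\ \xi_{j}(r+m),\ \xi_{j}(r+2m),\ \dots
\qquad(1\leq j\leq n,\ \ 0\leq r<m).
\]
Choose $a$ with $nm(q/p)^{a}\leq1/2$. By the union bound, with probability at
least $1/2$ no partial sum of any of these sequences reaches $-a$. Adding up
the $m$ residue classes, we get, with probability at least $1/2$ and for all
$j$,
\begin{equation}
\inf_{k}\sum_{s=0}^{k}\xi_{j}(s)\geq-ma,
\qquad
\liminf_{k\to\infty}\frac{1}{k}\sum_{s=0}^{k}\xi_{j}(s)\geq p-q. \label{sums}
\end{equation}

Suppose that all initial queues have length at least $b=m(a+2)$ and that
(\ref{sums}) holds. Then $0,\dots,m-1$ are good. If $0,\dots,k$ are good, then
for all $j$
\[
\ell_{j}(k+m)=\ell_{j}(m-1)+\sum_{s=0}^{k}\xi_{j}(s)\geq(b-m)-ma=m,
\]
so $k+m$ is good. By induction every $k$ is good, and the last identity holds
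for all $k$. Therefore the event
\[
A=\Bigl\{\liminf_{k\to\infty}\ell_{j}(k)/k\geq p-q\text{ for all }j\Bigr\}
\]
has probability at least $1/2$ from any such initial state.

From an arbitrary state $x$, with probability at least $(\lambda q)^{nb}$ the
first $nb$ marks are arrivals, $b$ at each server. As $A$ is invariant under
time shifts, $\Prob_{x}(A)\geq c:=(\lambda q)^{nb}/2$ for all $x$. This already
proves transience. Moreover,
$\Prob(A\mid\mathcal{F}_{k})=\Prob_{X_{k}}(A)\geq c$ for all $k$, while
$\Prob(A\mid\mathcal{F}_{k})\to\Ind_{A}$ a.s.\ by L\'evy's zero-one law
\cite{D}. So $A$ holds almost surely.

Finally, $L_{j}$ is constant between steps and $\tau_{k}/k\to q$ a.s. Thus
\[
\liminf_{t\to\infty}L_{j}(t)/t\geq(p-q)/q=\lambda+(1-\varepsilon)\kappa-1,
\]
and we let $\varepsilon\to0$.
\end{proof}

\subsection{Cyclic, toric and regular graphs}

Theorem \ref{T:main} gives transience on the cycle of length $K\geq3$ when
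$K>3/\lambda$, and on the $K\times L$ torus with $K,L\geq3$ when
$KL>5/\lambda$. This holds for all $N$ and with no parity condition. The
theorem thus contains Theorems 3, 8, 10, 12 and 13 of \cite{BRSV}, which are
all the transience statements for networks in that paper. On regular graphs
the bound on the speed is attained.

\begin{proposition}
If $G$ is $g$-regular and $K>(g+1)/\lambda$, then almost surely
$L_{j}(t)/t\to\lambda-(g+1)/K$ for every $j$.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{L:step}, the probability of joining $j$ under the
uniform placement is now exactly $\kappa/(n-1)$. Choose $m$ so that the
probabilities in (\ref{mix}) are also at most $(1+\varepsilon)/n!$. The
increment then equals $1$ with probability at most
$p'=q(\lambda+(1+\varepsilon)\kappa)$, and $p'+q\leq1$ for small
$\varepsilon$. Redefine $\xi_{j}(k)$ to be $-1$ when $k$ is not good, and apply
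Lemma \ref{L:walk} to $-\xi_{j}$ along each residue class, with $(q,p')$ in
place of $(p,q)$. By Theorem \ref{T:main}, all but finitely many $k$ are good.
Hence $\limsup\ell_{j}(k)/k\leq p'-q$ a.s. Divide by $q$ and let
$\varepsilon\to0$.
\end{proof}

\section{Mean-field infinite networks}
\label{S:mf}

We turn to the limiting network on $\mathbb{Z}$, in the setting of
\cite[Section 3.1]{BRSV}, where the destination of a customer is its vertex of
entry. The \emph{type} of a customer is its signed distance to the destination.

Consider one FIFO queue with exponential service of rate $1$, fed by
independent Poisson flows of customers of type $k\in\mathbb{Z}$ at rates
$\nu_{k}$. All types in the queue are shifted together by $+1$ at rate $\beta$
and by $-1$ at rate $\beta$. For a stationary law $\mu$ of this queue, let
$h_{k}$ be the probability that there is a first customer and that it has type
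$k$. We call $\mu$ an \emph{equilibrium} if
\begin{equation}
\nu_{0}=\lambda,\qquad\nu_{k}=h_{k+1},\qquad\nu_{-k}=h_{-k-1}\qquad(k\geq1).
\label{fix}
\end{equation}
These are the fixed point equations of \cite{BRSV}, put in words. The
\emph{load} of $\mu$ is $\eta=\sum_{k}\nu_{k}$. For $0\leq\eta\leq1$ write
$\gamma=1-\eta$ and
\[
\Phi(\eta)=\frac{\eta\gamma(3\beta+\gamma)}{(\beta+\gamma)(2\beta+\gamma)},
\qquad\lambda_{cr}=\max_{[0,1]}\Phi>0.
\]

\begin{theorem}
The load is a bijection from the equilibria to the solutions $\eta\in(0,1)$ of
$\Phi(\eta)=\lambda$. For $0<\lambda<\lambda_{cr}$ there are exactly two
equilibria, and their loads tend to $0$ and $1$ as $\lambda\to0$.
\end{theorem}

\begin{proof}
The queue length is that of an $M/M/1$ queue. So, for given rates $\nu_{k}$, a
stationary law exists if and only if $\eta<1$. It is then unique, and
$\sum_{k}h_{k}=\eta$. The sojourn time $T$ of a customer is exponential with
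rate $\gamma$, and is independent of its initial type and of the shifts. Since
$h_{k}$ is the rate of departures of type $k$, we have $h=\nu\ast w$, where $w$
is the law of the total shift during time $T$. Conditioning on the first event,
a shift or the end of $T$, gives
$(\gamma+2\beta)w_{k}=\gamma\Ind_{\{k=0\}}+\beta(w_{k-1}+w_{k+1})$. Hence
\begin{equation}
(\gamma+2\beta)h_{k}=\gamma\nu_{k}+\beta(h_{k-1}+h_{k+1}),
\qquad k\in\mathbb{Z}. \label{res}
\end{equation}
Given $\nu$, this equation has only one summable solution, because
$2\beta<\gamma+2\beta$.

Under (\ref{fix}), equation (\ref{res}) for $k\geq1$ reads
$h_{k+1}-h_{k}=\rho(h_{k}-h_{k-1})$ with $\rho=\beta/(\beta+\gamma)$, and
symmetrically for $k\leq-1$. Summability forces $h_{k}=h_{0}\rho^{|k|}$. The
equation at $k=0$ and the value of $\sum_{k}h_{k}$ then give
\begin{equation}
\lambda=(1+2\rho)h_{0},\qquad\eta=\frac{1+\rho}{1-\rho}\,h_{0}. \label{two}
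\end{equation}
So $\lambda=\Phi(\eta)$, and $\eta$ determines $\nu$ and $\mu$. Conversely, let
$\Phi(\eta)=\lambda$ with $0<\eta<1$. Define $h_{k}=h_{0}\rho^{|k|}$ by
(\ref{two}) and $\nu$ by (\ref{fix}). Then $\sum_{k}\nu_{k}=\eta$ and
(\ref{res}) holds, so the stationary law of this queue is an equilibrium.

The function $\Phi$ is continuous, positive on $(0,1)$ and zero at both ends.
For $\lambda<\lambda_{cr}$ there is thus a solution on each side of a maximum
point, and these solutions tend to $0$ and $1$ as $\lambda\to0$. There are no
others. Indeed, the cubic
\[
\gamma(1-\gamma)(3\beta+\gamma)-\lambda(\beta+\gamma)(2\beta+\gamma)
\]
is negative at $\gamma=-3\beta$ and tends to $+\infty$ as $\gamma\to-\infty$,
so one of its three roots is negative.
\end{proof}

The existence of at least two equilibria for small $\lambda$ is Proposition 16
of \cite{BRSV}. The relation $\lambda=\Phi(\eta)$ also appears there, derived
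from a mean absorption time. We have added only the exact count, and we do not
treat the extensions of the limiting model to other Cayley graphs and service
laws.

\section{Conclusions}

We end by saying which ingredients are borrowed and where the proof has become
shorter.

\subsection{Relationship with the original proof}

The mechanism of the instability is due to \cite{BRSV}: a long FIFO queue gives
the servers time to mix, after which each server receives transit customers at
rate at least $\kappa$. The averaging in our Lemma \ref{L:step} is a shortened
form of their Lemma 11. Like that lemma, it needs none of the partitions of the
symmetric group which they use for cycles and tori.

The difference lies in the passage from this rate to transience. In
\cite{BRSV} the increments are summed over long blocks, and the mean of a block
is estimated. To exploit this mean, the process is frozen when a queue becomes
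short, the queue lengths are made into bounded submartingales by a change of
scale, and the support of their joint limit is analyzed (Theorem 1 and Lemma 2
there).

We never sum over a block. A single increment takes only three values, so the
bounds on two probabilities already compare its whole law with a step of a
simple random walk. Gambler's ruin then replaces the submartingale theorem, and
a union bound controls all queues at once. The estimate is uniform in the
initial state, which is why the almost sure statement and the speed come at
little extra cost.

\subsection{Relationship with other work}

Both devices that we bring in are classical. Splitting a sum into residue
classes to remove short-range dependence is used by Hoeffding \cite{H} for
$m$-dependent variables. The coupling in Lemma \ref{L:walk} is the usual
sequential domination by a product measure; see, e.g., \cite{LSS}. Mixing due
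to mobility also drives the stability analysis of Simatos and Tibi \cite{ST},
for a different model in which the customers move and the servers do not.

\end{document}
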